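\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Homeo}{Homeo}

\begin{document}
\title[Homogeneity Groups of Cantor Sets]
{The Groups That Arise as Embedding Homogeneity Groups of Cantor Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $n\geq 3$, we show that a group is the embedding homogeneity group of a Cantor set in $R^n$ if and only if it is isomorphic to a closed subgroup of the infinite symmetric group. In particular, every countable group occurs. This answers a question of Garity and Repov\v{s}. As an application, we determine the end homogeneity groups of open $3$-manifolds, and we realize all of them by irreducible Cantor set complements of a single homotopy type. The main tool is an infinite link built from densely ordered layers of stitches that can be unravelled one at a time.
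\end{abstract}

\maketitle

\section{Introduction}

The self-homeomorphisms of a Cantor set $C\subset R^n$ that extend over $R^n$ form its \emph{embedding homogeneity group}. Garity and Repov\v{s} end their paper \cite{GR13} with the following problem.

\begin{question}\label{Q}
Which groups are embedding homogeneity groups of Cantor sets?
\end{question}

The two extreme cases are classical. The trivial group occurs, by work of Shilepsky \cite{Shi} for $n=3$ and of Wright \cite{Wr} for $n\geq4$. The whole homeomorphism group occurs for the standard Cantor set, and for Daverman's wild examples when $n\geq5$ \cite{Da}. The closest earlier results between these extremes are the following.

\begin{theorem}\cite{GR14,GR22}\label{earlier}
Every finitely generated abelian group and every finitely generated free group is the embedding homogeneity group of a Cantor set in $S^3$ with irreducible complement.
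\end{theorem}

The method of \cite{GR22} also covers groups with a Cayley graph in $R^3$ whose automorphisms extend suitably. Questions 7.4 and 7.5 of \cite{GR14} ask about arbitrary finitely generated groups and about groups that are not finitely generated.

Theorem \ref{earlier} is proved by placing rigid Antoine necklaces in a visibly symmetric arrangement of solid tori. Such symmetry is scarce. For $m\geq6$, the permutations of an $m$-component link that are realized by isotopies never form the alternating group $A_m$ \cite{Li}, and the $p$-adic integers have no faithful continuous action on $S^3$ \cite{Pa}. We show that no geometric restriction of this kind applies to homogeneity groups. Let $\Sym(\NN)$ be the group of all permutations of the positive integers, with the topology of pointwise convergence.

\begin{theorem}[Main Theorem]\label{main}
Let $n\geq3$. A group is isomorphic to the embedding homogeneity group of a Cantor set in $R^n$ if and only if it is isomorphic to a closed subgroup of $\Sym(\NN)$. Each such group is realized by continuum many inequivalent Cantor sets.
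\end{theorem}

The closed subgroups of $\Sym(\NN)$ are exactly the automorphism groups of countable structures.

\begin{corollary}\label{examples}
Every countable group and every metrizable profinite group is the embedding homogeneity group of a Cantor set in $R^n$, for each $n\geq3$. No free group or free abelian group of uncountable rank is.
\end{corollary}

\begin{proof}
Countable discrete groups and metrizable profinite groups are Polish groups with a neighborhood base of open subgroups, so they are closed subgroups of $\Sym(\NN)$ (see Section \ref{terms}). By Dudley \cite{Du}, a completely metrizable group topology on a free or free abelian group is discrete. It is therefore not separable if the rank is uncountable.
\end{proof}

Passing to complements settles the corresponding problem for ends of $3$-manifolds, including both of the questions from \cite{GR14}. The subject of \cite{GR13} is that the fundamental group of the complement does not determine a Cantor set. The next result shows that one homotopy type is compatible with every possible homogeneity group.

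\begin{theorem}\label{manifolds}
The end homogeneity groups of open $3$-manifolds are, up to isomorphism, the closed subgroups of $\Sym(\NN)$. Moreover, there is an open $3$-manifold $M_0$ such that each of these groups is the end homogeneity group of continuum many nonhomeomorphic irreducible $3$-manifolds, all of which are complements of Cantor sets in $S^3$ and are homotopy equivalent to $M_0$.
\end{theorem}

Here is the idea of the construction. We start with countably many identical infinite chains of rings, which can be permuted at will. To record a periodic sequence $s$, we stitch the $j$th ring of chain $s(j)$ to the $(j+1)$st ring of chain $s(j+1)$, for all large $j$. A stitching depends on a route through space, and choosing one route destroys the symmetry. So we use all routes from a countable family, each infinitely often, in layers ordered like the rationals. To keep the link locally finite, the layers must start farther and farther out. This does not destroy the symmetry, because any finite initial part of a stitching can be unravelled.

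Several ingredients have earlier sources. Linked rigid necklaces are used as in \cite{GR14,GR22}. The unravelling is modelled on Fox's curve \cite{Fo}, and the alternation of Bing and Whitehead links comes from \cite{DO,AS}. Obtaining automorphisms from a dense order is an idea of Ehrenfeucht and Mostowski \cite{EM}. In higher dimensions we use Blankinship's necklaces \cite{Bl}.

\section{Terminology}\label{terms}

We write $\NN=\{1,2,\dots\}$ and $S^n=R^n\cup\{\infty\}$. Two compact subsets of $S^n$ are \emph{equivalent} if some homeomorphism of $S^n$ carries one onto the other. The complement of a Cantor set is connected, so any of its points can be moved to any other with compact support. Hence equivalence and homogeneity groups of Cantor sets are the same in $R^n$ as in $S^n$.

An \emph{open manifold} is connected, noncompact, second countable and without boundary. Its \emph{end homogeneity group} is the image of its homeomorphism group in the homeomorphism group of its space of ends. For a Cantor set $C$, the end compactification of $S^n\setminus C$ is $S^n$, so homeomorphisms between such complements extend over $S^n$ (compare \cite[Lemma 7.1]{GR13}). Thus the end homogeneity group of $S^n\setminus C$ is the embedding homogeneity group of $C$.

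A Polish group is topologically isomorphic to a closed subgroup of $\Sym(\NN)$ if and only if its open subgroups form a neighborhood base at the identity \cite[Theorem 1.5.1]{BK}.

A \emph{sphere} in $S^n$ always means a bicollared $(n-1)$-sphere. A finite PL link in $S^3$ is \emph{nonsplit} if it has at least two components and its exterior is irreducible. In that case the boundary tori are incompressible, and the link group is torsion-free, noncyclic and freely indecomposable. A union of irreducible $3$-manifolds along incompressible boundary tori is irreducible. See \cite{He} for these facts.

\section{A Necessary Condition}

\begin{theorem}\label{necessary}
The end homogeneity group of any open manifold $M$ is isomorphic to a closed subgroup of $\Sym(\NN)$.
\end{theorem}

\begin{proof}
The group $\Gamma=\Homeo(M)$ is Polish in the compact-open topology. Let $\Gamma_0$ be the kernel of its action on the ends. For a compact set $K\subset M$, let $\Gamma_K$ be the subgroup fixing $K$ pointwise.

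By Edwards and Kirby \cite[Theorem 5.1]{EK}, every homeomorphism close enough to the identity agrees on $K$ with a compactly supported one. Compactly supported homeomorphisms lie in $\Gamma_0$. So the subgroup $\Gamma_0\Gamma_K$ is open, and therefore closed. If $K$ is a neighborhood of a nonempty compact set $K_0$, then $\Gamma_K$ preserves each component of $M\setminus K_0$. It follows that $\Gamma_0=\bigcap_K\Gamma_0\Gamma_K$. Hence $\Gamma_0$ is closed and $\Gamma/\Gamma_0$ is Polish. Every neighborhood of the identity in $\Gamma$ contains some $\Gamma_K$, so the open subgroups $\Gamma_0\Gamma_K/\Gamma_0$ form a neighborhood base in $\Gamma/\Gamma_0$.
\end{proof}

\section{Stitches in a Tube}\label{stitches}

Everything in this section is PL. Fix $\epsilon=1/100$. In $R^3$, with coordinates $(x,y,z)$, put
\begin{align*}
U&=[-1,1]\times[0,\infty)\times[-1,1],\\
R_j&=\partial\big([0,2]\times\{j\}\times[-2,2]\big),\\
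\Sigma_j&=[-\epsilon,\epsilon]\times[j-\epsilon,j+\epsilon]\times[-1,1]
\end{align*}
for $j\in\NN$, and let $\Sigma=\bigcup_j\Sigma_j$. The ring $R_j$ crosses the tube $U$ in one segment, and $\Sigma_j$ is a thickening of this segment.

For $j\geq0$, let $B_j=U\cap\{y\leq j+\frac14\}$. In $\Int U\cap\{j+\frac14<y<j+\frac12\}$ take a small flat disk $\Delta_j$ with boundary $\ell_j$. Join $\ell_j$ to the center of the face $y=j+\frac14$ of $B_j$ by a segment $\alpha_j$ that meets $\Delta_j$ only in its endpoint. Let $W_j$ be a thin regular neighborhood of $\ell_j\cup\alpha_j$ in $\{y\geq j+\frac14\}$. Let $\nu_j\subset\Int U$ be a small meridian circle of $\ell_j$ lying just outside $W_j$. Finally, put
\[
U_j=B_j\cup W_j,\qquad V_j=\overline{U_j\setminus B_{j-1}}\quad(j\geq1).
\]
Then $V_j$ is an unknotted solid torus that contains $W_{j-1}$ and $\Sigma_j$ and misses all other $\Sigma_i$. The complementary solid torus in $S^3$ has core $\nu_j$. Also $V_i\cap V_j=\emptyset$ if $|i-j|\geq2$.

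\begin{lemma}\label{onestitch}
For each $j\in\NN$ there is a homeomorphism $f_j$ of $R^3$, fixed outside $V_j$, such that, with $\lambda_j=f_j^{-1}(\ell_{j-1})$:
\begin{enumerate}
\item $f_j(\Sigma_j)\cap U_{j-1}=\emptyset$;
\item $\lambda_j$ is null-homotopic in $V_j\setminus\Sigma_j$; and
\item the link $\lambda_j\cup R_j\cup\nu_j$ is nonsplit.
\end{enumerate}
\end{lemma}

\begin{proof}
The link $R_j\cup\nu_j$ is trivial, so a third circle $\lambda'$ can be added to form the Borromean rings. The closure of $S^3\setminus(V_j\setminus\Sigma_j)$ is a regular neighborhood of a graph made of $R_j$, $\nu_j$ and an arc between them. Move $\lambda'$ off the arc by general position, and then out of the regular neighborhood. Now $\lambda'\subset\Int V_j\setminus\Sigma_j$. Since $\lambda'\cup\nu_j$ is trivial, $\lambda'$ bounds a disk missing $\nu_j$, and hence a disk in $\Int V_j$.

Let $\lambda$ be an untwisted Whitehead double of $\lambda'$, taken in a thin neighborhood of $\lambda'$. It is null-homotopic in that neighborhood. The exterior of $\lambda\cup R_j\cup\nu_j$ is the union of the Borromean and Whitehead link exteriors along a torus, so this link is nonsplit. Also $\lambda$ is unknotted in a $3$-cell in $\Int V_j$. So it bounds a disk $\Delta\subset\Int V_j$, which we may assume meets $\Sigma_j$ in cross-sectional disks.

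Join $\lambda$ to the point $\alpha_{j-1}\cap B_{j-1}$ by an arc $\alpha$ with interior in $\Int V_j\setminus(\Delta\cup\Sigma_j)$. By shrinking the disk toward the end of the arc and then shortening the arc, both $\Delta\cup\alpha$ and $\Delta_{j-1}\cup\alpha_{j-1}$ can be brought to one standard position near that point. So some homeomorphism $f_j$ of $V_j$, fixed on $\partial V_j$, takes $\lambda$ to $\ell_{j-1}$ and $\alpha$ to $\alpha_{j-1}$. The compact set $f_j(\Sigma_j)$ misses $\ell_{j-1}\cup\alpha_{j-1}\cup B_{j-1}$. After a further homeomorphism fixed on $\ell_{j-1}\cup\alpha_{j-1}\cup\partial V_j$, it misses the regular neighborhood $W_{j-1}$ as well.
\end{proof}

We call $f_j$ the $j$th \emph{stitch}. For a finite or infinite set $J=\{j_1<j_2<\cdots\}\subset\NN$, define
\[
F_J=f_{j_1}\circ f_{j_2}\circ\cdots .
\]
On $\{y\leq m+\frac14\}$ this is the finite composition of the factors with index at most $m$. So $F_J$ is an open embedding of $R^3$ in itself. It is fixed outside $\Int U$ and need not be onto.

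\begin{lemma}\label{unravel}
On $\Sigma_j$, the map $F_J$ equals $f_j$ if $j\in J$ and is the identity otherwise. If $\NN\setminus J$ is infinite, then $F_J$ is a homeomorphism.
\end{lemma}

\begin{proof}
Each $f_i$ with $i\neq j$ fixes $\Sigma_j$. Each $f_i$ with $i<j$ is supported in $U_{j-1}$, so it fixes $f_j(\Sigma_j)$. This gives the first statement. If $\NN\setminus J$ is infinite, then $J$ falls into finite runs of consecutive integers. The compositions over different runs are homeomorphisms with disjoint supports, so $F_J$ is onto.
\end{proof}

\begin{lemma}\label{locked}
Let $J=\{k,k+1,\dots\}$.
\begin{enumerate}
\item For each $m\geq k$, the link $\ell_{k-1}\cup F_J(R_k\cup\dots\cup R_m)\cup\nu_m$ is nonsplit, and $\ell_{k-1}\cup\nu_m$ misses $F_J(\Sigma_k\cup\dots\cup\Sigma_m)$.
\item The map $F_J\colon U\setminus\Sigma\to U\setminus F_J(\Sigma)$ is surjective on $\pi_1$.
\end{enumerate}
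\end{lemma}

\begin{proof}
(1) For $k\leq j\leq m$, the set $F_J(\Sigma_j)=f_j(\Sigma_j)$ lies in $U_m\setminus U_{k-1}$, which misses $\ell_{k-1}\cup\nu_m$. Put
\[
T_j=\big([-3-j,3+j]\times[-1-j,j+\tfrac14]\times[-3-j,3+j]\big)\cup W_j .
\]
This is an unknotted solid torus with core $\ell_j$, and its complement has core $\nu_j$. We have $T_{j-1}\subset\Int T_j$ and $F_J(R_j)=f_j(R_j)\subset\Int T_j\setminus T_{j-1}$. The homeomorphism $f_j^{-1}$ preserves $T_j$ and takes $T_{j-1}$ to a regular neighborhood of $\lambda_j$. So the exterior of $f_j(R_j)$ in $T_j\setminus\Int T_{j-1}$ is homeomorphic to the exterior of the nonsplit link $\lambda_j\cup R_j\cup\nu_j$. The exterior of the link in (1) is the union of these pieces, for $k\leq j\leq m$, along boundary tori. Hence it is irreducible.

(2) For $m\geq k$, the homeomorphism $u_m=f_k\circ\dots\circ f_m$ takes $U_m\setminus\Sigma$ onto $U_m\setminus F_J(\Sigma)$. Every loop in $U\setminus F_J(\Sigma)$ lies in one of the latter sets. Take the base point in $\{y=0\}$. The group $\pi_1(U_m\setminus\Sigma)$ is generated by loops in $B_m\setminus\Sigma$ and one loop freely homotopic to $\ell_m$. On $B_m$ we have $u_m=F_J$. Finally, $u_m(\ell_m)=u_{m+1}(\lambda_{m+1})$ is null-homotopic in $U_{m+1}\setminus F_J(\Sigma)$, by Lemma \ref{onestitch}(2).
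\end{proof}

\section{Symmetries of an Infinite Link}\label{link}

We now change coordinates. For $x>-1$, let $(x,y,t)$ be the point of $R^3$ with cylindrical radius $1+x$, angle $2\pi t$ and height $y+t$. Thus
\[
(x,y,t+1)=(x,y+1,t).
\]
We use a PL structure on $R^3$ in which these coordinates are PL for $x\geq-\frac12$. For $v\in\NN$, the $v$th \emph{column} is the helical tube
\[
\{(x,y,t): |x-10v|\leq4,\ |y|\leq\tfrac14,\ t\geq1\}.
\]
For fixed $t\in[0,1)$, it meets the $(x,y)$ half-plane in the rectangles $Q_{v,j}=[10v-4,10v+4]\times[j-\frac14,j+\frac14]$, $j\in\NN$. The column contains the rings
\begin{align*}
R_{v,j}&=\partial\big([10v,10v+2]\times\{0\}\times[j+\tfrac18,j+\tfrac78]\big),\\
R_{v,j+1/2}&=\partial\big(\{10v+1\}\times[-\tfrac18,\tfrac18]\times[j+\tfrac{13}{16},j+\tfrac{19}{16}]\big),
\end{align*}
for $j\in\NN$. They form an infinite chain in which consecutive rings are Hopf linked. Let $N_{v,i}$ and $N'_{v,i}$ be the closed neighborhoods of $R_{v,i}$ of radii $\epsilon$ and $\epsilon/2$, in the maximum metric of the coordinates. Let $N$ and $N'$ be the respective unions of these solid tori. A permutation $\sigma\in\Sym(\NN)$ acts on $N$ and $N'$ by translating column $v$ onto column $\sigma(v)$ in the $x$ coordinate.

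For $v\in\NN$, choose a PL homeomorphism $b_v$ of the half-plane $\{x\geq0\}$ that commutes with $y\mapsto y+1$, is supported in $[10v-5,10v+15]\times R$, and exchanges $Q_{v,j}$ and $Q_{v+1,j}$ by translations. Let $\mathfrak B$ be the countable group generated by the $b_v$.

For each periodic sequence $s\colon\NN\to\NN$, choose a bounded PL function $w_s\geq10$ on $[0,\infty)$ that equals $10s(j)$ on $[j-\frac14,j+\frac14]$. Define $e_s(x,y)=(x+w_s(y),y)$ on $[-1,1]\times[0,\infty)$.

\begin{definition}
A \emph{route} is an embedding $b\circ e_s$, where $b\in\mathfrak B$ and $s$ is periodic. The \emph{type} of a route $e$ is the periodic sequence $s'$ given by $e(0,j)=(10s'(j),j)$.
\end{definition}

There are countably many routes, and each lies in a region where $x$ is bounded.

\begin{lemma}\label{lift}
For every $\sigma\in\Sym(\NN)$ there is a homeomorphism $\theta$ of the half-plane that is fixed near $x=0$, commutes with $y\mapsto y+1$, translates each $Q_{v,j}$ onto $Q_{\sigma(v),j}$, and permutes the routes by $e\mapsto\theta\circ e$.
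\end{lemma}

\begin{proof}
Suppose first that $\sigma$ preserves each interval of a partition of $\NN$ into finite intervals. Realize $\sigma$ on each interval by a word in those $b_v$ for which $v$ and $v+1$ lie in the interval. Let $\theta$ be the product of these words, whose supports have disjoint interiors. Wherever $x$ is bounded, $\theta$ and $\theta^{-1}$ agree with elements of $\mathfrak B$. So $\theta$ permutes the routes.

Every $\sigma$ is a product of two such permutations \cite{BS}. To see this, choose $0=a_0<a_1<\cdots$ with $\sigma^{\pm1}([1,a_i])\subset[1,a_{i+1}]$. Equally many integers are carried upward and downward across $a_{2i}+\frac12$, and they all lie in $(a_{2i-1},a_{2i+1}]$. Let $\tau$ exchange the two kinds in pairs, for every $i\geq1$. Then $\tau$ preserves each $[1,a_{2i-1}]$ and $\sigma\tau$ preserves each $[1,a_{2i}]$.
\end{proof}

Let $\mathcal Q$ be the set of closures of the gaps of the middle-thirds Cantor set built on $[\frac14,\frac34]$. These intervals are disjoint, have dense union, and are ordered like the rationals. Assign a route $e_q$ to each $q\in\mathcal Q$ so that every route occurs between any two intervals. Let $s_q$ be the type of $e_q$. With $\zeta_q\colon[-1,1]\to q$ the increasing affine bijection, define
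\[
E_q\colon U\to R^3,\qquad E_q(x,y,z)=(e_q(x,y),\zeta_q(z)).
\]
These are proper PL embeddings with disjoint images. They satisfy
\[
E_q^{-1}(N)=\Sigma,\qquad E_q(\Sigma_j)\subset N_{s_q(j),j}.
\]

Put $V_{q,j}=E_q(V_j)$. Call a set $\cA\subset\mathcal Q\times\NN$ \emph{admissible} if the family of the $V_{q,j}$ with $(q,j)\in\cA$ is locally finite in $R^3$. For such a set, let $J_q=\{j:(q,j)\in\cA\}$. Define $F_{\cA}$ to be $E_qF_{J_q}E_q^{-1}$ on each tube $E_q(U)$, and the identity elsewhere. If $\cA$ is finite, this is a PL homeomorphism.

\begin{lemma}\label{truncate}
Let $\cA$ be admissible and let $K\subset R^3$ be compact. There is a finite $\cA'\subset\cA$ such that $F_{\cA'}=F_{\cA}$ on $K$, and $F_{\cA'}(X)\cap K=F_{\cA}(X)\cap K$ for every $X\subset N$. Consequently $F_{\cA}$ is a PL open embedding, and the solid tori $F_{\cA}(N_{v,i})$ form a locally finite family.
\end{lemma}

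\begin{proof}
Let $\cA'$ consist of those $(q,j)\in\cA$ for which $V_{q,i}$ meets $K$ for some $(q,i)\in\cA$ with $i\geq j$. This set is finite. In each tube the omitted stitches are applied first, and they fix $K$. By Lemma \ref{unravel}, if the two maps differ at a point of $N$, then both images lie in an omitted $V_{q,j}$, and so outside $K$.
\end{proof}

Since $\mathcal Q$ is countable and each $E_q$ is proper, we can fix $\kappa\colon\mathcal Q\to\NN$ such that $\{(q,j):j\geq\kappa(q)\}$ is admissible. For any set $\cS$ of periodic sequences, put
\[
\cA(\cS)=\{(q,j): s_q\in\cS,\ j\geq\kappa(q)\},\qquad F_{\cS}=F_{\cA(\cS)} .
\]
Write $\sigma\cS=\{\sigma\circ s:s\in\cS\}$. The next theorem is the central step of the paper.

\begin{theorem}\label{symmetry}
For every $\cS$ and every $\sigma\in\Sym(\NN)$, there is a homeomorphism $h$ of $R^3$, supported in $\{x\geq-\frac12\}$, with $h\circ F_{\cS}=F_{\sigma\cS}\circ\sigma$ on $N'$.
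\end{theorem}

\begin{proof}
Take $\theta$ from Lemma \ref{lift}. In both of the labellings $q\mapsto e_q$ and $q\mapsto\theta\circ e_q$, every route occurs densely. A back-and-forth argument therefore gives an order automorphism $\varphi$ of $\mathcal Q$ with $e_{\varphi(q)}=\theta\circ e_q$. The increasing affine maps $q\to\varphi(q)$ extend to a homeomorphism of $[\frac14,\frac34]$. Extend it to a homeomorphism $\varphi$ of $R$ that commutes with $t\mapsto t+1$ and is fixed outside $[\frac14,\frac34]+\ZZ$.

Define $\Phi(x,y,t)=(\theta(x,y),\varphi(t))$ for $x\geq0$. For $-\frac12\leq x\leq0$ let $\Phi(x,y,t)=(x,y,(1+2x)\varphi(t)-2xt)$, and let $\Phi$ be the identity elsewhere. This is a homeomorphism of $R^3$ with $\Phi\circ E_q=E_{\varphi(q)}$ for all $q$. Since $s_{\varphi(q)}=\sigma\circ s_q$, we get
\[
\Phi F_{\cS}\Phi^{-1}=F_{\cA'},\qquad
\cA'=\{(q,j): s_q\in\sigma\cS,\ j\geq\kappa(\varphi^{-1}(q))\}.
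\]
The set $\cA'$ is admissible, because $\Phi$ preserves local finiteness.

The maps $F_{\cA'}$ and $F_{\sigma\cS}$ use the same tubes and differ only in where the stitching starts. For $k<k'$,
\[
F_{\{k,k+1,\dots\}}=(f_k\circ\dots\circ f_{k'-1})\circ F_{\{k',k'+1,\dots\}} .
\]
Hence $F_{\cA'}=\Psi F_{\sigma\cS}$, where $\Psi$ is the identity off the tubes, and on each tube is a finite product of stitches and inverses of stitches. All of these are indexed by the admissible set $\cA'\cup\cA(\sigma\cS)$. So $\Psi$ is a product of homeomorphisms with disjoint, locally finite supports, and is a homeomorphism. Thus
\[
\Psi^{-1}\Phi\circ F_{\cS}=F_{\sigma\cS}\circ\Phi .
\]

It remains to adjust $\Phi$ inside $N$. There $\Phi=\sigma\rho$, where $\rho(x,y,t)=(x,y,\varphi(t))$. Each $N_{v,i}$ is a product in the $t$ direction over each interval of $[\frac14,\frac34]+\ZZ$. So $\rho$ preserves $N_{v,i}$, and linear interpolation in $t$ is an isotopy of $N_{v,i}$ from $\rho$ to the identity. Running this isotopy across the collar $N\setminus\Int N'$ gives a homeomorphism $\rho'$ of $N$ that equals $\rho$ on $\partial N$ and the identity on $N'$. Put $c=\rho^{-1}\rho'$. Then $c$ is fixed on $\partial N$, and $\Phi c=\sigma$ on $N'$. By the local finiteness in Lemma \ref{truncate}, $F_{\cS}cF_{\cS}^{-1}$ extends by the identity to a homeomorphism $\bar c$ of $R^3$. Take $h=\Psi^{-1}\Phi\bar c$.
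\end{proof}

The set $\cS$ can nevertheless be read off from the link.

\begin{lemma}\label{detect}
Let $s$ be a periodic sequence and $N_s=\bigcup_{j\in\NN}N_{s(j),j}$.
\begin{enumerate}
\item If $s\notin\cS$, then $F_{\cS}$ agrees on $N_s$ with a homeomorphism of $R^3$ of the form $F_{\cA}$.
\item If $s\in\cS$, there are $k\in\NN$, a circle $\ell$, and circles $\nu'_m$ tending to infinity, with the following property. For every $m\geq k$, the link
\[
\ell\cup F_{\cS}(R_{s(k),k}\cup\dots\cup R_{s(m),m})\cup\nu'_m
\]
is nonsplit, and $\ell\cup\nu'_m$ misses $F_{\cS}(N_{s(j),j})$ for $k\leq j\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\cA=\{(q,j)\in\cA(\cS): s_q(j)=s(j)\}$. By Lemma \ref{unravel}, $F_{\cA}=F_{\cS}$ on $N_s$. Distinct periodic sequences differ infinitely often. So, by the same lemma, the open embedding $F_{\cA}$ is onto.

(2) Choose $q$ with $e_q=e_s$. Put $k=\kappa(q)$, $\ell=E_q(\ell_{k-1})$ and $\nu'_m=E_q(\nu_m)$. Extend $\zeta_q$ to an increasing PL map $\zeta\colon[-3,3]\to(0,1)$ with $\zeta(-2)=\frac18$ and $\zeta(2)=\frac78$. The formula $(x,y,z)\mapsto(x+w_s(y),y,\zeta(z))$ extends $E_q$ to an embedding of $[-3,3]\times[0,\infty)\times[-3,3]$ that takes $R_j$ to $R_{s(j),j}$. The link of Lemma \ref{locked}(1) lies in a $3$-cell in this domain, so its image is nonsplit.

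This image accounts for the stitches in the tube $E_q(U)$. By Lemma \ref{unravel}, the remaining stitches that affect our rings are indexed by
\[
\cA'=\{(q',j)\in\cA(\cS): q'\neq q,\ j\leq m,\ s_{q'}(j)=s(j)\}.
\]
This set is finite, since each corresponding $V_{q',j}$ meets the compact set $\bigcup_{j\leq m}R_{s(j),j}$. The homeomorphism $F_{\cA'}$ fixes $E_q(U)$ and carries the image link to the link in (2). The disjointness statement also follows from Lemma \ref{locked}(1).
\end{proof}

\section{Necklaces}\label{necklaces}

Fix $n\geq3$ and let $\TT=(S^1)^{n-3}$, a point if $n=3$. All the maps of $R^3$ in Section \ref{link} are fixed on a solid cylinder about the axis. Let $H$ be the complement of the interior of a thinner, half-infinite PL cylinder inside it. After a PL homeomorphism of $R^3$, we may assume $H=D^2\times[0,\infty)$. Choose a PL embedding $D^2\times\TT\subset R^{n-1}$, the inclusion if $n=3$. This makes $H\times\TT$ a closed subset of $R^{n-1}\times R=R^n$. If $f$ is a homeomorphism or open self-embedding of $H$ fixed on $\partial H$, then $f\times\mathrm{id}$ extends by the identity over $R^n$. We again call this extension $f$.

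Call a closed set $Z\subset R^n$ \emph{loose} if every compact subset of $R^n$ is enclosed by a sphere in $R^n\setminus Z$. Homeomorphisms of $R^n$ preserve looseness. For $n=3$ this property corresponds to local genus $0$ at $\infty$, in the sense of \cite{Ze}.

\begin{lemma}\label{cells}
Let $\{B_i\}$ be a locally finite family of disjoint PL $3$-cells in $\Int H$. Then $\bigcup_i B_i\times\TT$ is loose, and any two of the sets $B_i\times\TT$ are separated by a sphere.
\end{lemma}

\begin{proof}
For large $m$, the sphere $\partial([-m,m]^n)$ meets $H\times\TT$ in $(D^2\times\{m\})\times\TT$. By shrinking each $B_i$ within a slightly larger cell, we can move all of them off the disks $D^2\times\{m\}$, $m\in\NN$. This proves looseness. Any two of the cells can be moved to opposite sides of a distant such disk by a homeomorphism fixed on $\partial H$.
\end{proof}

A \emph{thick torus} is a PL copy of $D^2\times(S^1)^{n-2}$ in $R^n$ with a given product structure. The fundamental group $\ZZ^{n-1}$ of its boundary has a basis consisting of one meridian and $n-2$ \emph{longitudes}. The \emph{group} of a finite disjoint family of thick tori is the fundamental group of its exterior. The family is \emph{good} if, for each member, the kernel of the map from $\ZZ^{n-1}$ to this group is generated by a subset of the longitudes.

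Let $B$ be a $3$-cell, with $B\times\TT$ PL embedded in $R^n$, and let $L$ be a link in $\Int B$. Crossing zero-framed tubular neighborhoods of the components with $\TT$ gives the \emph{family of $L$}. The exterior of $B\times\TT$ is simply connected, by general position. So Van Kampen's theorem shows that the group of this family is $\pi_1(B\setminus L)$, with the loops of $\TT$ trivial. In particular, the family of a knot or of a nonsplit link is good.

We use two operations on a thick torus $T$.

\emph{Chain step.} Select one circle factor, so that $T=(D^2\times S^1)\times\TT$. Replace $D^2\times S^1$ by Antoine's chain of $2m\geq4$ zero-framed solid tori, and cross with $\TT$. This chain is the preimage of the Bing link under the $m$-fold covering of $D^2\times S^1$. Consecutive members form a Hopf link in a $3$-cell.

\emph{Knot step}, for $n\geq4$ and an odd prime $p$. There is a locally flat knotted $S^{n-2}\subset S^n$ with group
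\[
G_p=\langle a,\mu\mid a^p=1,\ \mu a\mu^{-1}=a^{-1}\rangle
\]
and meridian $\mu$. It is obtained by spinning $n-4$ times the $2$-twist-spin of the $(2,p)$ torus knot \cite{Zee}. Tie this knot into the core of $T$ in a small ball. Replace $T$ by a thin tubular neighborhood of the new core, keeping the product structure away from the ball.

\begin{lemma}\label{amalgam}
Apply a step to one member of a good family with group $\Gamma$. The new family is good, and its group is an amalgamated free product $\Gamma*_A\Gamma'$ with injective edge maps. Here $\Gamma'$ is torsion-free for a chain step, and $\Gamma'=G_p$ for a knot step.
\end{lemma}

\begin{proof}
In a knot step, the region between the old and new boundaries has group $\ZZ^{n-1}*_{\langle\mu\rangle}G_p$, and each boundary carries the first factor. The meridian has infinite order in $\Gamma$. So the new group is $\Gamma*_{\langle\mu\rangle}G_p$, and all kernels are unchanged.

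For a chain step, let $\Lambda$ be the group of the exterior of the chain in $D^2\times S^1$. Let $\bar\Lambda$ be its quotient by the longitude of $D^2\times S^1$. Then $\bar\Lambda$ is the group of the chain in $S^3$, which is a nonsplit link. The meridian of $D^2\times S^1$ has infinite order in $\bar\Lambda$. Indeed, the branched covering $S^3\to S^3$ sends it to the commutator of the generators in the free group of the Bing link. It follows that the chain together with its axis is also nonsplit, and $\Lambda$ is the group of this link. Hence $\Lambda$ and $\bar\Lambda$ are torsion-free, every boundary torus injects in $\Lambda$, and the boundary tori of the chain inject in $\bar\Lambda$.

The new group is the pushout of $\Gamma\leftarrow\ZZ^{n-1}\to\Lambda\times\ZZ^{n-3}$. It does not change if, in the last two groups, we kill the longitudes that are trivial in $\Gamma$. The third group then becomes $\Gamma'=\Lambda\times\ZZ^d$ or $\Gamma'=\bar\Lambda\times\ZZ^d$ for some $d$, and both maps become injective. The kernel for each new member is generated by those of the $n-3$ unselected longitudes that were killed. The kernels for the other members are unchanged, since $\Gamma$ injects.
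\end{proof}

A \emph{necklace} in $T$ is a Cantor set that is the intersection of the stages obtained from $T$ by repeated steps. The fundamental group of its complement is the direct limit of the groups of the stages.

\begin{lemma}\label{nosphere}
Let $T_1,\dots,T_r$ be the family of a nonsplit link. Let each $Z_i$ be either $T_i$ or a necklace in $T_i$, and let $Z=\bigcup Z_i$. Then no sphere in $S^n\setminus Z$ separates $Z_1$ from $Z_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{amalgam}, the link group $\Pi$ injects in $\pi_1(S^n\setminus Z)$. The same lemma, applied to $\{T_i\}$, shows that the meridian of $T_i$ is nontrivial in $\pi_1(S^n\setminus Z_i)$. So $\Pi$ has nontrivial image in each of these groups.

A separating sphere would bound $n$-cells $D_1\supset Z_1$ and $D_2\supset Z_2$, by the generalized Schoenflies theorem. Then
\[
\pi_1(S^n\setminus Z)=\pi_1(D_1\setminus Z)*\pi_1(D_2\setminus Z).
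\]
Since $\Pi$ is freely indecomposable and noncyclic, Kurosh's theorem conjugates it into one factor, say the first. That factor has trivial image in $\pi_1(S^n\setminus Z_2)$, a contradiction.
\end{proof}

We now place a necklace in each thick torus $N'_{1,i}\times\TT$ of the first column, using the zero framing. We call these tori \emph{initial} and denote the union of the necklaces by $Y$. For $n=3$ we need Sher's theorem \cite[Theorems 1 and 2]{Sh}: if two Antoine necklaces in $S^3$ are equivalent, then some homeomorphism of $S^3$ matches their defining sequences stage by stage. In particular, corresponding stages have the same number of solid tori.

\begin{lemma}\label{generic}
The necklaces can be chosen so that $Y$ has a base of compact open sets $O$ with the following property: $O$ is not equivalent to any compact open subset of $Y\setminus O$.
\end{lemma}

\begin{proof}
We choose them at random, in rounds. Give the initial tori the addresses $(1),(2),\dots$. The tori produced by a round in the torus $T_a$ with address $a$ receive the addresses $(a,1),(a,2),\dots$. For all finite sequences $a$ of positive integers, take independent fair coins $\omega_a\in\{0,1\}$ and distinct odd primes $p_a$.

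If $n=3$, the round in $T_a$ is one chain step with $2m+2\omega_a$ links, where $m$ depends only on $T_a$. If $n\geq4$, it begins with a knot step for $p_a$ if $\omega_a=1$. In either case it continues with $n-2$ successive stages of chain steps, one for each circle factor, as in \cite{Bl}. Take the chains so long and thin that the round at least halves diameters. Fix all these choices in advance as functions of $a$, $T_a$ and $\omega_a$. The sets $Y\cap T_a$ form a base of compact open sets of $Y$.

Fix $a$ and condition on all coins at addresses that do not begin with $a$. Suppose that $a$ occurs, so that $T_a$ is determined. We claim that $Y\cap T_a$ lies in any given equivalence class with probability zero.

For $n=3$, the class prescribes the number of tori at every stage. Given the earlier stages, the next one has the prescribed number with probability at most $\frac12$. This proves the claim.

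For $n\geq4$, the family $\{T_a\}$ is the family of an unknot, so it is good with group $\ZZ$. Torsion elements of an amalgam are conjugate into a factor. By Lemma \ref{amalgam}, the primes occurring as orders of elements of $\pi_1(S^n\setminus(Y\cap T_a))$ are exactly those $p_b$ for which $b$ occurs, begins with $a$, and has $\omega_b=1$. The class therefore prescribes the coins at $a,(a,1),(a,1,1),\dots$. This proves the claim again.

Every compact open subset of $Y\setminus T_a$ has the form $K=Y\cap(T_{b_1}\cup\dots\cup T_{b_r})$, where the $b_i$ are longer than $a$ and do not begin with $a$. Fix such addresses. Consider the event that they all occur and that $Y\cap T_a$ is equivalent to $K$. Both sets depend continuously on $\omega$ in the Hausdorff metric. So the event is the projection of a closed set of pairs $(\omega,h)$ with $h\in\Homeo(S^n)$. It is thus analytic, and hence measurable. The conditioning above determines $K$, so the event has probability zero by Fubini's theorem. There are countably many such events, and we choose $\omega$ outside all of them.
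\end{proof}

Fix such a $Y$. Copy it, with its defining stages, into every column by translation. The union of the copies is a closed set $X\subset N'\times\TT$, which we identify with $\NN\times Y$. Each translation between two columns extends to a homeomorphism of $R^n$, induced by $(x,y,t)\mapsto(b(x,y),t)$ for some $b\in\mathfrak B$.

\begin{lemma}\label{constant}
Let $c$ be a locally constant function on $\{v\}\times Y$. Suppose that any two compact open sets on which $c$ takes different constant values are separated by a sphere. Then $c$ is constant.
\end{lemma}

\begin{proof}
Let $T$ and $T'$ be consecutive members of a chain in column $v$, either the initial chain or one produced by a chain step. They form the family of a Hopf link. By Lemma \ref{nosphere}, if $c$ is constant on $X\cap T$ and on $X\cap T'$, then the two constants agree.

Inside an initial torus, compactness gives a stage at which $c$ is constant on the part of $X$ in each thick torus. Working back one stage at a time shows that $c$ is constant on the whole necklace. Now apply the first paragraph along the initial chain.
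\end{proof}

\section{Main Result}\label{result}

For each set $\cS$ of periodic sequences, define
\[
C_{\cS}=F_{\cS}(X)\cup\{\infty\}\subset S^n .
\]
By Lemma \ref{truncate}, $F_{\cS}$ embeds $X$ as a closed subset of $R^n$. So it identifies $C_{\cS}$ with the one-point compactification of $\NN\times Y$, which is a Cantor set. We use this identification below. A permutation $\sigma$ acts on this space by $\hat\sigma(v,\xi)=(\sigma(v),\xi)$ and $\hat\sigma(\infty)=\infty$.

\begin{theorem}\label{classification}
A homeomorphism $C_{\cS}\to C_{\cS'}$ extends to a homeomorphism of $S^n$ if and only if it equals $\hat\sigma$ for some $\sigma\in\Sym(\NN)$ with $\sigma\cS=\cS'$.
\end{theorem}

\begin{proof}
Every such $\hat\sigma$ extends, by Theorem \ref{symmetry}. Conversely, let $h$ be a homeomorphism of $S^n$ with $h(C_{\cS})=C_{\cS'}$. By Lemma \ref{truncate}, $F_{\cS}$ and $F_{\cS'}$ agree with homeomorphisms on each compact set. So equivalence and separation of compact subsets can be tested in $X$.

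\emph{Step 1: $h$ preserves the second coordinate.} Suppose $h(v,\xi)=(v',\xi')$ with $\xi\neq\xi'$. For a small basic neighborhood $O$ of $\xi$ as in Lemma \ref{generic}, we have $h(\{v\}\times O)=\{v'\}\times K$, where $K$ is compact, open and disjoint from $O$. Then $O$ and $K$ are equivalent, a contradiction.

Suppose next that $h(v,\xi)=\infty$, and let $T$ be the initial torus containing $\xi$. Then $h(\{v\}\times(Y\cap T))$ is a neighborhood of $\infty$ in $C_{\cS'}$. It therefore contains a point with second coordinate outside $T$, which we have just excluded. Hence $h(\infty)=\infty$, and $h(v,\xi)=(c(v,\xi),\xi)$ for a locally constant function $c$.

\emph{Step 2: $h$ permutes the columns.} Compact subsets of two different columns lie in disjoint $3$-cells. By Lemma \ref{cells}, compact subsets of $\{v'\}\times Y$ and $\{v''\}\times Y$ are separated by a sphere if $v'\neq v''$. Pulling such spheres back by $h$, we see that $c$ satisfies the hypothesis of Lemma \ref{constant} on each $\{v\}\times Y$. So $c(v,\xi)=\sigma(v)$ depends only on $v$. Since $h$ is bijective, $\sigma$ is a permutation.

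\emph{Step 3: $\sigma\cS=\cS'$.} For a periodic sequence $s$, put $X_s=X\cap(N_s\times\TT)$. We claim that
\[
F_{\cS}(X_s)\text{ is loose}\iff s\notin\cS .
\]
The set $N_s$ lies in the cells $Q_{s(j),j}\times[\frac1{16},\frac{15}{16}]$, which are disjoint and locally finite. So $X_s$ is loose, by Lemma \ref{cells}. If $s\notin\cS$, then $F_{\cS}(X_s)$ is loose by Lemma \ref{detect}(1).

Now let $s\in\cS$, and take $k$, $\ell$ and $\nu'_m$ from Lemma \ref{detect}(2). Suppose that a sphere in $R^n\setminus F_{\cS}(X_s)$ encloses $\ell\times\TT$. For large $m$, the set $\nu'_m\times\TT$ lies outside this sphere. The sphere then separates thin thick tori about these two sets, and it misses the necklaces in $F_{\cS}(N'_{s(j),j})\times\TT$ for $k\leq j\leq m$. All these tori together form the family of a nonsplit link. This contradicts Lemma \ref{nosphere} and proves the claim.

The homeomorphism $h$ of $R^n$ takes $F_{\cS}(X_s)$ onto $F_{\cS'}(X_{\sigma\circ s})$. By the claim, $s\in\cS$ if and only if $\sigma\circ s\in\cS'$.
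\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The condition is necessary by Theorem \ref{necessary}. Let $G$ be a closed subgroup of $\Sym(\NN)$. Let $s^r$ be the periodic sequence $1,2,\dots,r,1,2,\dots,r,\dots$. For an infinite set $I\subset\NN$, put
\[
\cS(G,I)=\{g\circ s^r: g\in G,\ r\in I\}.
\]
Every element of $G$ preserves this set. Suppose that $\sigma$ preserves it. For each $r\in I$, we have $\sigma\circ s^r=g\circ s^{r'}$ for some $g\in G$ and $r'\in I$. Counting values gives $r'=r$, so $\sigma$ agrees with $g$ on $\{1,\dots,r\}$. Since $I$ is infinite and $G$ is closed, $\sigma\in G$. By Theorem \ref{classification}, the embedding homogeneity group of $C_{\cS(G,I)}$ is $\{\hat g:g\in G\}\cong G$.

The set $I$ consists of the numbers of values taken by the sequences in $\cS(G,I)$, and permutations preserve these numbers. So different sets $I$ give inequivalent Cantor sets, again by Theorem \ref{classification}.
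\end{proof}

\begin{remark}
The isomorphism $g\mapsto\hat g$ is also a homeomorphism when the homogeneity group has the uniform topology. Taking $G$ to be the $p$-adic integers and $n=3$ gives a faithful continuous action on a Cantor set in $S^3$ in which every element extends over $S^3$. By \cite{Pa}, the action itself does not extend.
\end{remark}

\section{Application to $3$-Manifolds}

Now let $n=3$. Put $M_{\cS}=S^3\setminus C_{\cS}=R^3\setminus F_{\cS}(X)$ and $M_0=R^3\setminus X$.

\begin{lemma}\label{homotopy}
Each $M_{\cS}$ is irreducible, and $F_{\cS}\colon M_0\to M_{\cS}$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Write $F=F_{\cS}$. Given a PL sphere in $M_0$, apply Lemma \ref{constant} to the function that records the side of the sphere on which a point lies. Each $\{v\}\times Y$ lies on one side, and since it is unbounded, this is the outside. So the $3$-cell bounded by the sphere misses $X$, and $M_0$ is irreducible.

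Let $K\subset R^3$ be a PL $3$-cell with $\partial K\subset M_{\cS}$. Lemma \ref{truncate} gives a PL homeomorphism $f$ with $f(X)\cap K=F(X)\cap K$. The boundary of $f^{-1}(K)$ misses $X$, so the whole cell does. Hence $K\subset M_{\cS}$, and $M_{\cS}$ is irreducible. By the sphere theorem, both open manifolds are aspherical. It remains to show that $F$ is an isomorphism on $\pi_1$.

Let $\gamma$ be a loop in $M_0$ such that $F\gamma$ contracts in a compact set $K\subset M_{\cS}$. Lemma \ref{truncate} gives a homeomorphism $f$ with $f\gamma=F\gamma$ and $f(X)\cap K=\emptyset$. Then $\gamma$ contracts in $f^{-1}(K)\subset M_0$. This proves injectivity.

For surjectivity, consider the open sets $O_q=E_q(\Int U)\setminus F(N)$ with $s_q\in\cS$. They are disjoint and connected, and together with $F(M_0)$ they cover $M_{\cS}$. The intersection
\[
F(M_0)\cap O_q=F\big(E_q(\Int U\setminus\Sigma)\big)
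\]
is connected. Its fundamental group maps onto $\pi_1(O_q)$, by Lemma \ref{locked}(2). Van Kampen's theorem now shows that $\pi_1(F(M_0))$ maps onto $\pi_1(M_{\cS})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifolds}]
By Theorem \ref{necessary}, only closed subgroups of $\Sym(\NN)$ can occur. For such a group $G$, take the manifolds $M_{\cS(G,I)}$, where $I$ runs over the infinite subsets of $\NN$. Homeomorphisms between these manifolds extend over $S^3$. So, by the proof of Theorem \ref{main}, they are pairwise nonhomeomorphic and have end homogeneity group $G$. Lemma \ref{homotopy} gives the remaining assertions.
\end{proof}

\section{Related Questions}

Theorem \ref{main} determines the homogeneity groups up to isomorphism. It leaves open how they can act, since in our examples the point $\infty$ is always fixed.

\begin{question}
Which subgroups of the homeomorphism group of the Cantor set are the embedding homogeneity groups of embeddings in $R^n$? Does the answer for $n=3$ differ from the answer for large $n$?
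\end{question}

\begin{question}
Which finite groups occur as embedding homogeneity groups in $R^3$ that act freely on the Cantor set?
\end{question}

For $n=3$, every point of $C_{\cS}$ other than $\infty$ has local genus at most one. The construction gives no bound at $\infty$.

\begin{question}
Which groups are embedding homogeneity groups of Cantor sets in $R^3$ of bounded local genus?
\end{question}

\begin{thebibliography}{GR22}

\bibitem[AS]{AS} F. D. Ancel and M. Starbird, \emph{The shrinkability of Bing--Whitehead decompositions}, Topology 28 (1989), 291--304.

\bibitem[BK]{BK} H. Becker and A. S. Kechris, \emph{The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge Univ. Press, 1996.

\bibitem[BS]{BS} G. M. Bergman and S. Shelah, \emph{Closed subgroups of the infinite symmetric group}, Algebra Universalis 55 (2006), 137--173.

\bibitem[Bl]{Bl} W. A. Blankinship, \emph{Generalization of a construction of Antoine}, Ann. of Math. 53 (1951), 276--297.

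\bibitem[Da]{Da} R. J. Daverman, \emph{Embedding phenomena based upon decomposition theory: wild Cantor sets satisfying strong homogeneity properties}, Proc. Amer. Math. Soc. 75 (1979), 177--182.

\bibitem[DO]{DO} D. G. DeGryse and R. P. Osborne, \emph{A wild Cantor set in $E^n$ with simply connected complement}, Fund. Math. 86 (1974), 9--27.

\bibitem[Du]{Du} R. M. Dudley, \emph{Continuity of homomorphisms}, Duke Math. J. 28 (1961), 587--594.

\bibitem[EK]{EK} R. D. Edwards and R. C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971), 63--88.

\bibitem[EM]{EM} A. Ehrenfeucht and A. Mostowski, \emph{Models of axiomatic theories admitting automorphisms}, Fund. Math. 43 (1956), 50--68.

\bibitem[Fo]{Fo} R. H. Fox, \emph{A remarkable simple closed curve}, Ann. of Math. 50 (1949), 264--265.

\bibitem[GR13]{GR13} D. J. Garity and D. Repov\v{s}, \emph{Inequivalent Cantor sets in $R^3$ whose complements have the same fundamental group}, Proc. Amer. Math. Soc. 141 (2013); arXiv:1307.8111.

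\bibitem[GR14]{GR14} D. J. Garity and D. Repov\v{s}, \emph{Homogeneity groups of ends of open $3$-manifolds}, Pacific J. Math. 269 (2014); arXiv:1307.8109.

\bibitem[GR22]{GR22} D. J. Garity and D. D. Repov\v{s}, \emph{Free groups as end homogeneity groups of $3$-manifolds}, Rev. Mat. Iberoam. 38 (2022); arXiv:2203.06381.

\bibitem[He]{He} J. Hempel, \emph{$3$-Manifolds}, Ann. of Math. Studies 86, Princeton Univ. Press, 1976.

\bibitem[Li]{Li} C. Livingston, \emph{Intrinsic symmetry groups of links}, Algebr. Geom. Topol. 23 (2023); arXiv:2110.03502.

\bibitem[Pa]{Pa} J. Pardon, \emph{The Hilbert--Smith conjecture for three-manifolds}, J. Amer. Math. Soc. 26 (2013), 879--899.

\bibitem[Sh]{Sh} R. B. Sher, \emph{Concerning wild Cantor sets in $E^3$}, Proc. Amer. Math. Soc. 19 (1968), 1195--1200.

\bibitem[Shi]{Shi} A. C. Shilepsky, \emph{A rigid Cantor set in $E^3$}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 22 (1974), 223--224.

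\bibitem[Wr]{Wr} D. G. Wright, \emph{Rigid sets in $E^n$}, Pacific J. Math. 121 (1986), 245--256.

\bibitem[Zee]{Zee} E. C. Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. 115 (1965), 471--495.

\bibitem[\v{Z}e]{Ze} M. \v{Z}eljko, \emph{Genus of a Cantor set}, Rocky Mountain J. Math. 35 (2005), 349--366.

\end{thebibliography}

\end{document}
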